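\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ifc}{internally $4$-connected}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}

\title[A splitter theorem for non-binary matroids]
{A splitter theorem for internally $4$-connected matroids that need not be binary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ and $N$ be \ifc\ matroids, where $N$ has at least ten elements and $M$ has a proper $N$-minor. Suppose that every $N$-minor of $M$ contains all the triangles and triads of $M$. Chun, Mayhew, and Oxley showed that, if $M$ is binary, then one or two elements can be removed to leave an \ifc\ matroid with an $N$-minor. We prove that four removals suffice for an arbitrary matroid, and that three suffice when $M$ is $4$-connected. Both bounds are attained infinitely often.
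\end{abstract}

\maketitle

\section{Introduction}

Seymour's Splitter Theorem \cite{Sey80} lets us pass from a $3$-connected matroid to a prescribed $3$-connected minor in steps of at most two elements, staying $3$-connected throughout. One would like to do the same for \ifc\ matroids, with some constant in place of two. Ladder graphs show that no constant works \cite{JT02}. The task is therefore to decide which pairs $(M,N)$ admit a step of bounded size.

For binary matroids, much is known. Geelen and Zhou \cite{GZ06} and Zhou \cite{Zho12} proved splitter theorems in which the intermediate matroids satisfy weaker connectivity conditions. Chun, Mayhew, and Oxley obtained \ifc\ intermediate matroids, first when $M$ is $4$-connected \cite{CMO12}, and eventually in general \cite{CMO16}, where some steps remove arbitrarily many elements from special substructures. For the case in which no triangle or triad can be broken, they proved the following result \cite{CMO14}.

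\begin{theorem}
\label{binary}
Let $M$ and $N$ be \ifc\ binary matroids, where $|E(N)|\geq 7$ and $M$ has a proper $N$-minor. Suppose that $M\ba e$ has no $N$-minor when $e$ lies in a triangle, and that $M/e$ has no $N$-minor when $e$ lies in a triad. Then some \ifc\ proper minor of $M$ has an $N$-minor and at least $|E(M)|-2$ elements.
\end{theorem}

Outside the binary class there are chain theorems for several variants of $4$-connectivity \cite{GW01,GZ08,Hal05,OSW08}. They do not keep a prescribed minor, and they allow $3$-separations with at least four elements on each side. We know of no splitter theorem that applies to all $4$-connected matroids. Our main result removes the word `binary' from Theorem~\ref{binary}, and determines the constant that must then replace two.

\begin{theorem}
\label{main}
Let $M$ and $N$ be \ifc\ matroids, where $|E(N)|\geq 10$ and $M$ has a proper $N$-minor. Suppose that $M\ba e$ has no $N$-minor when $e$ lies in a triangle, and that $M/e$ has no $N$-minor when $e$ lies in a triad. Then $M$ has an \ifc\ minor $M'$ with an $N$-minor such that
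\[1\leq |E(M)|-|E(M')|\leq 4.\]
If $M$ is $4$-connected, then $4$ can be replaced by $3$. Neither bound can be lowered.
\end{theorem}

For binary matroids, Theorem~\ref{binary} gives the better constant. It also allows $N$ to have seven, eight, or nine elements, and our method does not reach these three sizes. As in \cite{CMO14}, we first remove one element so that only small $3$-separations appear, and then study the moves that those separations force. The argument in \cite{CMO14} starts from Zhou's theorem and relies on parity and on the symmetry of $4$-element circuit-cocircuits. None of these is available here. We use instead uncrossing arguments of the kind found in \cite{GW01,GZ06,Hal05}, applied to several removals at once.

The following examples show that the bounds are sharp. Let $j\in\{2,3\}$. In real projective $3$-space, take a basis $K$ and a plane $H$ that avoids $K$. For each $k\in K$, place a set $P_k$ of $j$ points freely on the line in which $H$ meets the span of $K-k$. Add any positive number of points freely to $H$. Let $M$ be the resulting matroid, and obtain $N$ by contracting one element of $K$ and deleting $j$ others. No line of $M$ or $N$ has four points, $M$ is not covered by two planes, and $N$ is not covered by two lines. Hence both are \ifc. If $j=2$, then $M$ is $4$-connected. If $j=3$, then $M$ has no triads, and its triangles are the sets $P_k$.

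To obtain an $N$-minor we must contract one element and delete $j$ elements. Contracting a point of $H$ leaves too many collinear points, so we contract some $k\in K$. Now $M/k$ has three $(j+2)$-point lines, any two of which meet in $K-k$. If $j=3$, we are forced to delete $K-k$. If $j=2$, we must delete an element of $K-k$; destroying the remaining long line by deleting a point of $H$ would leave three triangles, whereas $N$ has two. Thus every $N$-minor contains all the points on $H$, and the hypotheses of Theorem~\ref{main} hold. Finally, remove between one and $j$ elements of $K$ while keeping an $N$-minor. If one of them is contracted, then a $4$-point line survives. If a set $K'$ is deleted and $k\in K'$, then $(K-K')\cup P_k$ is a $3$-separating set with at least four elements. Therefore $j+1$ removals are needed.

\section{Preliminaries}

Our terminology follows \cite{Oxl11}. The connectivity function is $\la(X)=r(X)+r(E-X)-r(M)$. It equals $|X|$ minus the sum of the nullities of $X$ in $M$ and in $M^*$. A $3$-connected matroid is \emph{\ifc} if $\la(X)\geq 3$ whenever $|X|,|E-X|\geq 4$. We often use orthogonality without comment, and we use the duals of our results freely. A \emph{$5$-point plane} is a $U_{3,5}$-restriction, and a \emph{cosegment} is a $4$-element set whose $3$-element subsets are all triads. A cocircuit that meets a $5$-point plane does so in at least three elements, as does a circuit that meets a cosegment. A \emph{fan} is a sequence of distinct elements whose consecutive triples are alternately triangles and triads.

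From now on, $M$ and $N$ satisfy the hypotheses of Theorem~\ref{main}, and $E=E(M)$. A triangle or triad of $M$ is a \emph{fixed triple}, and its elements are \emph{fixed}. The letter $T$, with or without decoration, always denotes a fixed triple. Distinct fixed triples share at most one element. As in \cite[Lemma~3.1]{CMO14}, a fixed element lies in every $N$-minor, since contracting an element of a triangle would allow us to delete another.

A \emph{model} is a partition $(I,J,F)$ of $E$ such that $I$ is independent, $J$ is coindependent, and $M/I\ba J\cong N$. The elements of $I\cup J$ are \emph{moves}, of two \emph{types}: \emph{contractions} in $I$ and \emph{deletions} in $J$. Moves that are considered together belong to a common model. If $S$ is a set of moves, then $M_S$ is $M/(S\cap I)\ba(S\cap J)$, and $\la_S$ is its connectivity function. We omit braces from subscripts. We call $S$ \emph{good} if $M_S$ is $3$-connected.

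A set is \emph{small} if it has at most three elements of $F$. Since $N$ is \ifc, if $\la_S(X)\leq 2$, then $X$ or its complement is small. A small set $X\subseteq E-S$ with $\la_S(X)\leq 2$ is \emph{$S$-separating}. If also $|X|\geq 4$, then $X$ is a \emph{violator} of $S$. A maximal violator of a good set is a \emph{block}. Thus, for good $S$, the matroid $M_S$ is \ifc\ exactly when $S$ has no block. As $|F|\geq 10$, the union of two small sets does not have a small complement. Hence such a union is $S$-separating as soon as $\la_S$ is at most two on it. In particular, a block of $S$ is closed and coclosed in $M_S$.

We sometimes change the model. If two elements of $M_S$ are in series or in parallel, or lie in a set that is both a triangle and a triad, then transposing them is an automorphism of $M_S$. Exchanging their roles gives another model containing $S$; we call this a \emph{swap}. A series pair of $M_S$ contains a contraction, so it cannot contain a fixed element. Our changes will be confined to small sets. As $|F|\geq 10$, two models that contain $S$ and agree outside a small set have the same $S$-separating sets.

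\begin{proposition}
\label{basic}
Let $S$ be a set of moves, and let $h$, $s$, and $t$ be moves.
\begin{enumerate}[(i)]
\item An $\emptyset$-separating set with at least three elements is a fixed triple. Every violator contains a move.
\item If $S$ lies in a good set $S_0$, and $A\subseteq E-S$ is small with $|A-S_0|\geq 2$, then $\la_S(A)\geq 2$.
\item Every single move is good. If $|A|=2$ and $\la_{st}(A)\leq 1$, then $s$ and $t$ are deletions and $A\cup\{s,t\}$ is a cocircuit, or they are contractions and it is a circuit. If $\{h,s,t\}$ is good but $\{s,t\}$ is not, then such a set $A$ exists, $h\in A$, and $h$ differs in type from $s$ and $t$.
\item If $h$ is a deletion and $X$ is $h$-separating but not $\emptyset$-separating, then $X\cup h$ contains a cocircuit through $h$.
\item If $X$ is $S$-separating, $h\in X$ is a deletion, and $\la_{S\cup h}(X-h)\geq 2$, then $h\in\cl(X-h)$ in $M_S$.
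\item If $s$ and $t$ have the same type, $X$ is a violator of $s$ containing $t$, and $\la_{st}(X-t)\geq 2$, then $X-t$ is not $t$-separating.
\item Let $T\cup k$ be a violator of a good set $S$, with $k\in\cl^*(T)$ in $M_S$. If $\De$ is a triangle or triad of $M_S$ with $k\notin\De$ and $|\De\cap T|\leq 1$, then $T\cup k$ contains a cocircuit of $M_S$ through $k$ that avoids $\De$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i), (ii), (iv), and (v) follow directly from the definitions. If $A$ is small and $\la_h(A)\leq 1$, then $A\cup h$ is $\emptyset$-separating, so $|A|\leq 1$ by (i). Thus $h$ is good. The rest of (iii) follows from (ii), because no fixed triple contains a move and $M_{hst}$ has no loops or coloops. For (vi), expanding the ranks gives $\la(X)+\la_{st}(X-t)=\la_s(X)+\la_t(X-t)$, and $\la(X)\geq 3$. In (vii), any cocircuit through $k$ will do unless $\De$ is a triad meeting $T$. In that case $T$ is a triad, so $T\cup k$ is a cosegment.
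\end{proof}

The next lemma is our main tool. We refer to it as \emph{uncrossing} $(S,X)$ with $(R,Y)$.

\begin{lemma}
\label{uncross}
Let $S$ and $R$ be sets of moves, $X\subseteq E-S$, and $Y\subseteq E-R$. Then $\la_S(X)+\la_R(Y)$ is at least each of
\begin{gather*}
\la_{(S\cap R)\cup(S\cap Y)\cup(R\cap X)}(X\cap Y)+\la_{(S-Y)\cup(R-X)}(X\cup Y),\\
\la_{(S-Y)\cup(R\cap X)}(X-Y-R)+\la_{(R-X)\cup(S\cap Y)}(Y-X-S).
\end{gather*}
\end{lemma}

\begin{proof}
For disjoint sets $A$ and $B$ covering $F$, the value of $\la_{E-A-B}(A)$ is
\[r((A-I)\cup(I-B))+r((B-I)\cup(I-A))-|I-A-B|-r(M).\]
This is submodular on the lattice in which $(A,B)$ and $(A',B')$ have meet $(A\cap A',B\cup B')$ and join $(A\cup A',B\cap B')$. Apply this to $(X,E-S-X)$, first with $(Y,E-R-Y)$ and then with $(E-R-Y,Y)$.
\end{proof}

In particular, a set that is both $s$-separating and $t$-separating is $\emptyset$-separating, provided $\la_{st}$ is at least two on it. We now record the other consequences that we need.

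\begin{lemma}
\label{two}
Let $X$ and $Y$ be violators of distinct moves $s$ and $t$.
\begin{enumerate}[(i)]
\item Suppose that $t\in X$, $s\notin Y$, and $X$ is a block. If $Y\nsubseteq X$, then $|X\cap Y|\leq 1$, and either $\la_{st}(X-Y-t)\leq 1$, or $Y=T\cup k$ with $X\cap Y=\{k\}$.
\item If $t\in X$ and $s\in Y$, then $\la_{st}(X\cap Y)\leq 1$. If also $|Y-X-s|\geq 2$, then $X-Y-t$ is $t$-separating.
\item Suppose that $t\notin X$ and $s\notin Y$. If $|X\cap Y|\geq 2$, then $X\cup Y$ is $\{s,t\}$-separating. If $|X\cap Y|=1$, then $X-Y$ is $s$-separating and $Y-X$ is $t$-separating.
\end{enumerate}
\end{lemma}

\begin{proof}
Uncross $(s,X)$ with $(t,Y)$, and recall that $M$, $M_s$, and $M_t$ are $3$-connected. In (i), if $|X\cap Y|\geq 2$, then $X\cup Y$ is $s$-separating, so $Y\subseteq X$. Otherwise we use $\la_{st}(X-Y-t)+\la(Y-X)\leq 4$ and Proposition~\ref{basic}(i). In (ii) we use $\la(X\cup Y)\geq 3$. The remaining assertions are immediate.
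\end{proof}

\begin{lemma}
\label{next}
Let $S$ and $S\cup h$ be good, where $S\neq\emptyset$, and let $V$ be a block of $h$.
\begin{enumerate}[(i)]
\item Let $W$ be a block of $S$ containing $h$. If $V\cap S=\emptyset$, then either $V\subseteq W$, or $V=T\cup k$ with $V\cap W=\{k\}$. If $S\subseteq V$, then $|V\cap W|\leq 1$ and $V-W-S$ is $S$-separating.
\item Let $X$ be a violator of some $s\in S\cap V$, where $h\notin X$ and $(S\cap V)-s\subseteq X$. Then either $X\subseteq V$, or $X=T\cup k$ with $k\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is proved like parts (i) and (ii) of Lemma~\ref{two}, with $S$ in place of $s$. For (ii), apply Lemma~\ref{two}(i) to $V$ and $X$. In both parts, Proposition~\ref{basic}(ii) excludes the other outcomes.
\end{proof}

\begin{lemma}
\label{peel}
Let $W$ be a block of a good set $S$, and let $X$ be a block of a good set $R\subseteq S$, with $S-R\subseteq X$.
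\begin{enumerate}[(i)]
\item Either $W\subseteq X$ or $|W\cap X|\leq 1$. If $|X-S-W|\geq 2$, then $W-X$ is $R$-separating.
\item Let $Y$ be a block of a good set $R'\subseteq S-R$, with $S-R'\subseteq Y$. If $|X-S|,|Y-S|\geq 3$ and $W$ lies in neither $X$ nor $Y$, then $W-X-Y$ is $\emptyset$-separating. Hence either $W-X-Y$ is a fixed triple, or $W=\{x,y,u,v\}$ with $W\cap X=\{x\}$ and $W\cap Y=\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uncross $(S,W)$ with $(R,X)$, and then $(R,W-X)$ with $(R',Y)$, using Proposition~\ref{basic}(ii).
\end{proof}

The last lemma of this section is a local form of the Splitter Theorem. The end of its proof is a standard argument about fans; compare \cite{OW00}.

\begin{lemma}
\label{goodmove}
Let $W$ be a block of a good set $S$.
\begin{enumerate}[(i)]
\item If $h\in W$ is a move and $S\cup h$ is not good, then $W-h$ contains a set $A$ with $|A|\geq 2$ and $\la_{S\cup h}(A)\leq 1$. In particular, $S\cup h$ is good if $|W|=4$, and $h$ is a deletion that lies in a circuit of $M_S$ inside $W$ but in no triad of $M_S$ inside $W$.
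\item Some model that agrees with the given one outside $W$ has a move $h\in W$ for which $S\cup h$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $M_S$, and drop $S$ from the subscripts. For (i), let $A$ be the small side of a $2$-separation of $M_{S\cup h}$. Then $A\cup h$ is $S$-separating, so if $A$ meets $W$, then $A\subseteq W$. Otherwise uncrossing gives $\la_h(W-h)\leq 1$.

Call a move in $W$ \emph{available} if it occurs in a model that agrees with the given one outside $W$. Suppose that (ii) fails. Choose an available move $h$ and a set $A$ as in (i), with $|A|$ minimum.

Assume that $|A|\geq 3$. As $|A\cap F|\leq 1$, there is a move $h'\in A$; let $A'$ be a set given by (i) for $h'$. If $\la_{hh'}(B)=0$ for a non-empty $B\subseteq A-h'$, then $\la_h(B),\la_h(B\cup h')\leq 1$, and one of these two sets contradicts the choice of $A$. So there is no such $B$. Now uncross $(h,A)$ with $(h',A')$. If $h\notin A'$, then $\la_{h'}(A\cap A')\leq 1$, so $|A\cap A'|\leq 1$. Then $|A'-A|\geq 2$, so $\la_{hh'}(A-A'-h')=0$, a contradiction. If $h\in A'$, then $\la_{hh'}(A\cap A')=0$, so $A\cap A'=\emptyset$. Then $\la_{h'}(A-h')\leq 1$, again a contradiction.

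Thus $|A|=2$. By duality, $A\cup h$ is a triangle, and both elements of $A$ are available deletions. Tutte's Triangle Lemma \cite[Lemma~8.7.7]{Oxl11} says that if $\{p,q,r\}$ is a triangle of a $3$-connected matroid with at least four elements, and neither deleting $p$ nor deleting $q$ keeps $3$-connectivity, then some triad contains $p$ and exactly one of $q$ and $r$. Hence $W$ contains a fan $(s_1,\ldots,s_n)$, with $n\geq 4$, in which some $s_i$ with $1<i<n$ is available. Take a longest such fan. By duality, $\{s_1,s_2,s_3\}$ is a triangle.

If an available deletion lies in a triad, then the other two elements of that triad are available contractions, and dually. It follows that $s_2$ is available, and then that $s_1$ is an available deletion. The Triangle Lemma gives a triad $\{s_1,s_j,z\}$ with $j\in\{2,3\}$. Here $z$ is outside the fan, or else the fan is $2$-separating. If $n\geq 5$, then $j=2$ by orthogonality, and if $n=4$, we may relabel so that $j=2$. Now $(z,s_1,\ldots,s_n)$ is a longer fan in $W$, a contradiction.
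\end{proof}

\section{Proof of the main theorem}

Sharpness was shown in the introduction. Assume that the rest of Theorem~\ref{main} fails for $M$ and $N$. Then, in every model, each non-empty good set of at most four moves has a block. When $M$ is $4$-connected, we know this only for sets of at most three moves. This will be enough, because we use blocks of four moves only in arguments that start from a fixed triple.

A violator of a single move is \emph{thin} if it has the form $T\cup e$. A block of a move is \emph{thin} if it is a union of thin violators that share the same $T$. A \emph{main} block of a move is a non-thin block of maximum size. A move is \emph{narrow} if all of its non-thin blocks have four elements.

\begin{lemma}
\label{thin}
Let $T\cup e$ be a thin violator of a contraction $a$.
\begin{enumerate}[(i)]
\item The move $e$ is a deletion, and $M$ has a circuit $C_e$ with $\{a,e\}\subseteq C_e\subseteq T\cup\{a,e\}$.
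\item If each member of a set $D$ of moves lies in a thin violator of $a$, then $D\cup a$ is good.
\item If $T\cup e$ lies in a thin block $Y$, then every violator of $e$ contains $a$, and $|Y|\leq 5$.
\end{enumerate}
Moreover, a block $T'\cup\{s,t\}$ of any move is thin if the moves $s$ and $t$ have the same type.
\end{lemma}

\begin{proof}
As $T\cup e$ is not $\emptyset$-separating, $e\in\cl(T\cup a)-\cl(T)$. Now (i) follows from the dual of Proposition~\ref{basic}(v).

For (ii), we delete the elements one at a time. Suppose that $M'$ is $3$-connected but that $M'\ba e$ has a $2$-separation with small side $A$. As $e\in\cl_{M'}(T)$, the set $A$ meets $T$, necessarily in one element $t$. Then $A-t$ is $2$-separating in $M'\ba e$, and so in $M'$. Hence $A$ is a series pair containing a fixed element, which is impossible.

For (iii), let $V$ be a violator of $e$ avoiding $a$. A thin violator of $e$ contains a contraction, and $Y$ contains none. So $V\subseteq Y$ by Lemma~\ref{two}(i), and $Y$ contains a cocircuit through $e$. But $\la_a(Y)=\la_a(Y-e)$ and $e\in\cl_{M/a}(Y-e)$, so $e\in\cl(E-Y)$, a contradiction. Now let $X$ be a block of $e$. By Lemma~\ref{two}(ii), $|X\cap Y|\leq 1$ and $Y-X-e$ is $e$-separating. The last set avoids $a$, so $|Y|\leq 5$.

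Finally, let $T'\cup\{s,t\}$ be a block of $z$, where $s$ and $t$ are deletions. Since $\la_{zst}(T')=2$, the set $T'$ spans $s$ and $t$ in $M_z$.
\end{proof}

\begin{lemma}
\label{five}
Let $X=\{z,z',x,x',w\}$ be a $5$-element block of a deletion $e$, where $z$ is a contraction, $z'$ is a deletion, and $X-x'$ is a cocircuit. Let $V$ and $V'$ be blocks of $z$ and $z'$ that contain $e$, with $V\cap X=\{x\}$ and $V'\cap X=\{x'\}$. If every cocircuit of $M\ba e\ba z'$ that avoids $z$ has at least three elements, then $V$ is thin.
\end{lemma}

\begin{proof}
If $|V\cap V'|\geq 2$, then $V\cup V'$ is $\{z,z'\}$-separating. As $\la_{ezz'}(\{x,x'\})=2$, uncrossing with $(e,X)$ shows that $X\cup V\cup V'$ is $\emptyset$-separating, which is impossible. So $V-e$ is $z$-separating, by Lemma~\ref{two}(iii). If $V$ is not thin, then $(V-e)\cup z$ contains a circuit through $z$. This circuit meets $X\cup e$ in $\{z,x\}$. Now $X\cup e$ contains $X-x'$ and a cocircuit through $e$, so it contains a cocircuit avoiding $z$. That cocircuit also avoids $x$, so it lies in $\{e,z',x',w\}$, contrary to the hypothesis.
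\end{proof}

\begin{lemma}
\label{third}
Let $X$ and $Y$ be non-thin blocks of $e$ and $f$, where $f\in X$, $e\in Y$, and $|X|\geq 5$. Suppose that $g\in X$, and that $\{e,f\}$ and $S=\{e,f,g\}$ are good. Let $U$ be a non-thin block of $g$ with $U\nsubseteq X$.
\begin{enumerate}[(i)]
\item We have $e\in U$, and either $g\in Y$ or $Y\cup f\subseteq U$.
\item Suppose that $g\in Y$ and $f\in U$. If both pairs in $S$ that contain $f$ are good, then $Y-S$ is $\emptyset$-separating. The same holds for $e$ and $X$, and for $g$ and $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{two}(i) and Proposition~\ref{basic}(ii) give $e\in U$. Assume that $g\notin Y$. If $f\in U$, then $Y\subseteq U$ by Lemma~\ref{next}(ii), so assume that $f\notin U$. By Lemma~\ref{two}(ii), $X$ meets each of $Y$ and $U$ in at most one element, $X_f=X-Y-f$ is $f$-separating, and $X_g=X-U-g$ is $g$-separating. Uncrossing $(f,X_f)$ with $(g,U)$ gives
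\[\la_{fg}(X_f\cap X_g)+\la(U-X_f)\leq 4.\]
As $U-X_f$ has at least three elements and contains a move, $|X_f\cap X_g|\leq 1$. Hence $|X|=5$, $X\cap Y=\{x\}$, and $X\cap U=\{x'\}$, where $x\neq x'$.

By Proposition~\ref{basic}(iv), $X-x$ is a circuit or a cocircuit according as $f$ is a contraction or a deletion. The same is true of $X-x'$ and $g$. If $f$ and $g$ had the same type, then $X$ would have rank or corank three, and $S$ would not be good. So their types differ. Lemma~\ref{five} or its dual now shows that $Y$ or $U$ is thin. This proves (i).

In (ii), Lemma~\ref{two}(ii) shows that $Y\cap X=\{g\}$, that $Y\cap U=\{e\}$, and that $Y-S$ is both $e$-separating and $g$-separating. So it is $\emptyset$-separating. The other two cases are the same.
\end{proof}

\begin{lemma}
\label{narrow}
Some move is narrow.
\end{lemma}

\begin{proof}
Assume not. Then every move has a main block, with at least five elements. Choose $e$ and a main block $X$ of $e$ with $|X|$ minimum and, if possible, with $X$ consisting of a fixed triple and two other elements. Then choose $f\in X$ with $\{e,f\}$ good, and a main block $Y$ of $f$, with $|Y|$ minimum. By Lemma~\ref{two}(i), $e\in Y$. Both $X-f$ and $Y-e$ are blocks of $\{e,f\}$.

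\begin{sublemma}
\label{notboth}
There is no $g\in X\cap Y$ for which $\{e,f,g\}$ is good.
\end{sublemma}

Suppose that there is, and let $U$ be a main block of $g$. Then $e\in U$ by Lemma~\ref{third}. If $f\notin U$, then $U\subseteq Y$ by Lemma~\ref{two}(i). So $U\cap X=\emptyset$, and $X-g$ is $g$-separating. By Proposition~\ref{basic}(vi) and (iii), $e$ and $g$ differ in type and $\{e,g\}$ is good. This contradicts the choice of $Y$. Hence $f\in U$. Choose two of $e,f,g$ with the same type, taking the pair that is not good if there is one. Lemmas~\ref{third}(ii) and~\ref{thin} show that the main block of the third move is thin. Thus \ref{notboth} holds.

Applying Lemma~\ref{goodmove} to $X-f$ and then to $Y-e$, we find $g\in X-Y$ and $k\in Y-X$ such that $\{e,f,g\}$ and $\{e,f,k\}$ are good. Let $U$ and $V$ be main blocks of $g$ and $k$.

\begin{sublemma}
\label{nested}
$Y\cup f\subseteq U$, $X\cup e\subseteq V$, and $U\cup V\subseteq X\cup Y$.
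\end{sublemma}

The first inclusion follows from Lemma~\ref{third}, as does the second unless $V\subseteq Y$. Suppose that $V\subseteq Y$. Then $e\notin V$ by Lemma~\ref{next}(ii). Uncrossing $V$ with the $e$-separating set $Y-X-e$ shows that their union is a violator of $e$. It is larger than $X$, and too large to lie in a thin block, a contradiction. Next, $U-X-e$ is $e$-separating and meets $Y$ in at least three elements, so its union with $Y$ is $f$-separating. Thus $U\subseteq X\cup Y$, and similarly for $V$. This proves \ref{nested}.

If $|X\cap U|\geq 2$, then Lemma~\ref{two}(ii) shows that $\{e,g\}$ is not good. In this case $X\cap U=\{f,w\}$, and $e$ and $g$ have one type while $f$ has the other. If $X\cap U=\{f\}$, then $X\cap Y=\emptyset$. By Lemma~\ref{two}(ii), $X-f$ is $f$-separating and $X-f-g$ is $g$-separating, so Proposition~\ref{basic}(vi) gives the same conclusion about types. By symmetry and duality, we may assume that $e$ and $g$ are deletions, and that $f$ and $k$ are contractions.

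Let $A=U\cap V$. Then $\{e,f\}\subseteq A$ and $\la_{gk}(A)\leq 1$, so $|A|\geq 3$. By \ref{nested}, $A$ is the union of one or both of a triad $\{e,f,w\}$ of $M\ba g$ and a triangle $\{e,f,w'\}$ of $M/k$. If $|A|=4$, then $A$ has rank or corank two in $M\ba g/k$. In every case, some $\{e,f,w_0\}$ is both a triangle and a triad of $M\ba g/k$. Then $\{g,f,w_0\}$ is a triad of $M\ba e$, so $X$ contains the three non-fixed elements $f$, $g$, and $w_0$.

Swapping $e$ and $f$ gives a model with the same set $F$ in which $e$ is a contraction. Let $X'$ be a main block of this contraction. The Bixby--Coullard inequality \cite[Section~8.7]{Oxl11} states that
\[\la_{M\ba e}(P)+\la_{M/e}(Q)\geq\la(P\cap Q)+\la(P\cup Q\cup e)-1.\]
Apply it to $X$ and $X'$, and then to $X$ and the complement of $X'$. We find that $X\cap X'$ is $\emptyset$-separating, as is one of $X-X'$ and $X'-X$. Hence $X$ or $X'$ consists of a fixed triple and two other elements. By our initial choice, $X$ does. But $X$ has three non-fixed elements, a contradiction.
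\end{proof}

Here is the plan for the remaining lemmas. Most of the work goes into showing that a narrow move has no thin violator. Lemmas~\ref{after} and~\ref{tetra} prepare for this. Lemmas~\ref{four}--\ref{pure} show that every move has a non-thin block, and Lemma~\ref{nothin} finishes the job with the help of Lemma~\ref{aux}. When $M$ is $4$-connected, both conclusions are trivial. Lemma~\ref{chain} then produces three moves whose removal leaves an \ifc\ matroid.

Lemmas~\ref{after} and \ref{four}--\ref{noII} use the following notation. The contraction $a$ has a thin block $Y$ with fixed triple $T_1$, the element $e$ is in $Y-T_1$, and $X$ is a block of $e$. By Lemma~\ref{thin}, $a\in X$ and $|X\cap Y|\leq 1$, and
\begin{equation}
\label{avoid}
\text{an $e$-separating set that avoids $a$ has at most three elements.}
\end{equation}
An element is \emph{rigid} if it lies in every $N$-minor of $M\ba e/a$.

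\begin{lemma}
\label{after}
Let $S$ be good, with $\{a,e\}\subseteq S\subseteq X\cup e$ and $|X-S|\geq 3$. Let $W$ be a block of $S$ with $W\nsubseteq X$. Then $W=\De\cup x$, where $W\cap X=\{x\}$, and $\De$ is a fixed triple or a triad of $M\ba e$. If $\De$ is not a fixed triple, then $T_1$ is a triad, and $W\cap T_1=\{y\}$ for some $y\in\De$. Moreover:
\begin{enumerate}[(i)]
\item If $W$ is $\{a,e\}$-separating, then the elements of $\De$ are rigid, $x$ is a deletion, and $W\cup a$ contains a circuit through $a$ and $x$.
\item Suppose that $S=\{a,e,g\}$, that $g$ is a deletion, that $x\in\cl^*(\De)$ in $M_S$, and that $\De$ is not a fixed triple. Then every block of $g$ that contains $e$ also contains $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{peel}(i) and \eqref{avoid} give the form of $W$. If $\De$ is not a fixed triple, then the cocircuit $\De\cup e$ meets $C_e$, and hence meets $T_1$. It does so only once, or else $\De\cup T_1$ contradicts \eqref{avoid}. So $T_1$ is a triad. As $T_1\nsubseteq W$ and $W$ is coclosed, $|W\cap T_1|=1$.

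In (i), $W$ is not $e$-separating, so $x\in\cl(\De\cup a)-\cl(\De)$. Suppose that $\De=\{u,v,y\}$ is not a fixed triple. Then $\{x,u,v\}$ is a triangle of $M/a$. Deleting $u$ or $v$ puts $y$ in a series pair, and contracting one of them allows us, by a swap, to delete the other. So $\De$ consists of rigid elements. Hence $x$ is a move, and it is a deletion by the dual of Proposition~\ref{basic}(v).

In (ii), $W=\{x,y,u,v\}$ is a cosegment of $M\ba e\ba g$. As $W$ contains a move, $\{x,u,v\}$ is not a fixed triple, and orthogonality with $C_e$ shows that $\{g,x,u,v\}$ is a cocircuit. Let $U$ be a block of $g$ containing $e$. By Proposition~\ref{basic}(v), $U$ contains a circuit through $e$. If this circuit avoids $y$, then it contains $u$ or $v$, and hence two of $x,u,v$. Since $U$ is coclosed in $M\ba g$, it contains $y$.
\end{proof}

Suppose that $K$ is a $4$-element cocircuit consisting of three deletions and one contraction. Then $M_K=M\ba K$, and swaps inside $K$ let us choose which element is the contraction. For $z\in K$, a block of the deletion $z$ is a \emph{face} if it contains $K-z$.

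\begin{lemma}
\label{tetra}
Suppose that $K$ is good.
\begin{enumerate}[(i)]
\item A block of a deletion $z\in K$ that meets $K$ is a face, and each element of $K-z$ lies in a circuit inside it. Distinct faces meet only in $K$.
\item Let $W$ be a block of $K$ that, in $M\ba K$, is either a cosegment or a set $T\cup k$ with $k\in\cl^*(T)$. Then $W$ meets at most two faces, and $\cl(K)$ contains no fixed triple inside $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $z,z',z''\in K$, the matroid $M\ba z\ba z'/z''$ is a simple extension of $M\ba K$, so it is $3$-connected. By Proposition~\ref{basic}(ii) and (v), if a block of $z$ contains $z'$, then it contains a circuit through $z'$. So it contains a second element of $K$, and hence all of $K-z$. The last part of (i) follows from Lemma~\ref{two}(ii) and Proposition~\ref{basic}(ii).

For (ii), choose $k\in W$ with $K\cup k$ good. Then $k$ is a contraction. Let $V$ be a block of $k$. If $V$ avoids $K$, then Lemmas~\ref{next}(i) and~\ref{thin} give a circuit of $M\ba K$ that meets $W$ in exactly two elements, both of them moves. This is impossible, so $V$ meets $K$. If $K\nsubseteq V$, then deleting the cocircuit $K$ from $M/k$ lowers the ranks of $V$, its complement, and the whole matroid, the last by exactly one. Hence $\la_{K\cup k}(V-K)\leq 1$. Then $|V-K|\leq 1$ and $|V\cap K|=3$, although $V$ is coclosed. So $K\subseteq V$, and $|V\cap W|\leq 1$ by Lemma~\ref{next}(i). Now $V$ contains $\cl(K)-k$ and, by Lemma~\ref{two}(i), every face that avoids $k$. The result follows from (i).
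\end{proof}

\begin{lemma}
\label{four}
$|X|\geq 5$.
\end{lemma}

\begin{proof}
Assume that $|X|=4$. By Lemma~\ref{after}, every block of $\{a,e\}$ consists of three rigid elements outside $X$ and a deletion in $X-a$. Let $W=\De_g\cup g$ be such a block, and let $C_g$ be a circuit through $a$ and $g$ in $W\cup a$. Orthogonality shows that $X-a$ is a triangle of $M\ba e/a$, rather than a triad. As it contains a move, $X$ is a circuit. By Lemma~\ref{goodmove}, $S=\{a,e,g\}$ is good.

\begin{sublemma}
\label{W2}
Every block $W_2$ of $S$ has four elements, exactly one of them in $X$. Either $W_2$ is a block of $\{a,e\}$, or $W_2=\De\cup w$, where $\De\cup a$ is a circuit, $w\in\De_g$, and $w\in\cl^*(\De)$ in $M_S$.
\end{sublemma}

By Lemma~\ref{peel}(i) and \eqref{avoid}, $W_2\cap X=\{p\}$ for some $p$, and $W_2-W$ is $\{a,e\}$-separating. If $|W_2-W|\geq 4$, then this set is a block of $\{a,e\}$, and it equals $W_2$ because $W_2$ is small. Otherwise $W_2=\De\cup w$ with $w\in\De_g$. As $\De$ meets the triangle $X-a$ only in $p$, it is a triangle of $M/a$. It contains a move, so $\De\cup a$ is a circuit. If $w\in\cl_{M/a}(\De)$, then $W_2$ is a block of $\{a,e\}$. Thus \ref{W2} holds.

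Fix a block $W_2$ of $S$. In both cases of \ref{W2}, $a\in\cl(W_2)$, and any $h\in W_2$ with $S\cup h$ good is a deletion.

\begin{sublemma}
\label{notgood}
$\{e,g\}$ is not good.
\end{sublemma}

Otherwise it has a block $W'$. Every block of $S$ spans $a$ and has four elements, so none is $\{e,g\}$-separating. Hence $a\in W'$. By Lemma~\ref{peel}(i) and \eqref{avoid}, $W'-a$ is a $3$-element $e$-separating set. By the same lemma, $W_2-W'$ is a $3$-element $\{e,g\}$-separating set. Each of these two sets is a fixed triple or a triad of $M_S$, and together they cover $W_2$. So no deletion in $W_2$ can be added to $S$ to form a good set. This contradicts Lemma~\ref{goodmove}, and proves \ref{notgood}.

Thus there is a cocircuit $K=\{a,b,e,g\}$, and $X=\{g,a,b,c\}$. By orthogonality, every block of $S$ contains $b$, and a triangle of $M_S$ that avoids $b$ is a fixed triple. Let $U$ be a block of $g$. By Lemma~\ref{next}(i), $U$ meets $\{a,e\}$. As $\{a,g\}$ is good, Lemma~\ref{two}(i) shows that $e\in U$. Then $U$ contains a circuit through $e$, so $U\supseteq K-g$. By Lemma~\ref{two}(ii), $U\cap X=\{a,b\}$. Applying Lemma~\ref{peel}(i) to $W_2$, we obtain the following.

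\begin{sublemma}
\label{W3}
If $h\in W_2$ and $S\cup h$ is good, then every block $W_3$ of $S\cup h$ has the form $\De'\cup z$, where $W_3\cap W_2=\{z\}$, and $\De'$ is a fixed triple or a triad of $M_S$.
\end{sublemma}

\begin{sublemma}
\label{bstays}
The element $b$ is not a deletion in any model that agrees with the current one outside $W_2$.
\end{sublemma}

Suppose that it is. A triad of $M_S$ through $b$ inside $W_2$ would put a rigid element in a series pair, so $K$ is good by Lemma~\ref{goodmove}(i). Note that $X$ and $U$ are faces. Let $W_3=\De'\cup z$ be any block of $K$. It avoids $b$, so it is not $S$-separating. Hence $z\in\cl^*(\De')$ in $M\ba K$, but not in $M_S$. Thus Lemma~\ref{tetra}(ii) applies to $W_3$, and any cocircuit of $M$ inside $W_3$ equals $\De'$.

We first show that if $\De'$ is a fixed triple $T$, then $W_3\cup b$ contains a cocircuit through $b$. Here $z$ is a move, so $W_2=\De\cup w$ as in \ref{W2}, with $z\in\De$. The cocircuit of $M_S$ through $w$ in $W_2$ shows that $\De_g$ is a triad of $M_S$. As $w\notin W_3$, we have $|W_3\cap\De_g|\leq 1$. By Proposition~\ref{basic}(vii), $M$ has a cocircuit $\Ga$ through $z$ in $W_3\cup\{b,e,g\}$ that avoids $\De_g$. Orthogonality with $C_g$, $\De\cup a$, and $X$ shows in turn that $g\notin\Ga$, $b\in\Ga$, and $c\in\Ga$. So $c\in T$, and $T$ is a triangle. If $T=T_1$, then $T\subseteq\cl(\{a,e,c\})\subseteq\cl(K)$, contrary to Lemma~\ref{tetra}(ii). So $\Ga$ avoids $T_1$, and hence avoids $e$, as claimed.

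Now let $s\in\{a,b\}$, and suppose that a block of the deletion $s$ avoids $K$. Then it is a block $W_3$ of $K$. If $\De'$ is not a fixed triple, then $W_3$ is a cosegment of $M\ba s$, and some cocircuit meets $X$ only in $s$. So $\De'$ is a fixed triple, and $W_3$ is $b$-separating by the last paragraph. It is not $\emptyset$-separating, so $s=b$. Therefore $a$ has a face.

Each of the faces of $a$, $e$, and $g$ contains a circuit through $b$. So if $\De'$ were a fixed triple, then $W_3$ would meet three faces. Hence this never happens, and $b$ also has a face. Now $W_3$ is a cosegment of $M\ba K$ that avoids two faces, say those of $s$ and $s'$. In the rank-$3$ matroid $M/(E-K-W_3)$, both $K-s$ and $K-s'$ are unions of circuits, so $K$ has rank at most two. Hence $W_3$ contains a cocircuit of $M$. This contradiction proves \ref{bstays}.

Choose $h\in W_2$ with $S\cup h$ good. By \ref{bstays}, $W_2=\{b,h,v,w\}$, where $\{a,b,h,v\}$ is a circuit, $w\in\De_g$, and $\{b,v,w\}$ is a triad of $M_{S\cup h}$. The element $v$ is not a move: deleting it would put $w$ in a series pair, and contracting it would let us swap $h$ with $b$. If $b$ is a move, then it is a contraction, and we can swap $g$ with $c$. Thus
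\begin{equation}
\label{bc}
\text{if $b$ is a move, then $c$ is not fixed.}
\end{equation}

\begin{sublemma}
\label{V}
The move $h$ has a block $V=K\cup\{c,c'\}$, where $U=\{e,a,b,c'\}$ is a circuit. Moreover, $\De_g$ is a fixed triple $T_2$, and $V$ avoids $T_1\cup T_2$.
\end{sublemma}

Let $V$ be a block of $h$, containing $e$ if possible. If $V\cap S=\emptyset$, then $V=T\cup b$ by Lemma~\ref{next}(i). The cocircuit through $h$ and $b$ in $V\cup h$ meets $X$ again, so $c\in T$, contrary to \eqref{bc}. Suppose that $e\notin V$. If $a\in V$, then Lemma~\ref{two}(i) gives $\la_{ah}(V-T_1-a)\leq 1$. This set has exactly two elements by Proposition~\ref{basic}(ii), contradicting part (iii) of that proposition. So $V\cap S=\{g\}$, and $h\in U$ by Lemma~\ref{next}(ii). Then $v\in U$, so $W_2\subseteq U$. By Lemma~\ref{two}(ii), $U-V-h$ is a violator of $h$ containing $e$, contrary to the choice of $V$.

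Hence $e\in V$, and $X\subseteq V$ by Lemma~\ref{next}(ii). If $h\in U$, then $U\cap V=\{e,a,b\}$ is an independent $2$-separating set of $M\ba g\ba h$, so $b$ is a coloop of $M_{S\cup h}$. Thus $h\notin U$, and $U\subseteq V$. By Lemma~\ref{next}(i), $V\cap W_2=\{b\}$ and $V-K$ is $S$-separating. As it avoids $b$, we have $|V-K|\leq 3$.

Uncross $(\{a,e\},W)$ with $(h,V)$. As $w\in W-V$, we find that $W\cap V=\{g\}$ and that $\De_g$ is a fixed triple $T_2$. Suppose that $|V-K|=3$. If $V-K$ is a triad of $M_S$, then the corresponding cocircuit of $M$ contains $c$, hence $g$, and meets $C_g$ only in $g$. So $V-K$ is a fixed triple containing $c$. Then the violator $V-S$ of $S\cup h$ shows that $b$ is a move, contrary to \eqref{bc}. Therefore $|V-K|=2$, and $U$ is a $4$-element circuit. As $T_1\nsubseteq V$, Lemma~\ref{two}(i) shows that $V$ avoids $T_1$. This proves \ref{V}.

Let $W_3=\De'\cup z$ be a block of $S\cup h$. Since $z$ lies in the triad $\{b,v,w\}$, we have $z\in\cl^*(\De')$ in $M_{S\cup h}$. Suppose that $\De'$ is a fixed triple. Then $z$ is a move, so $z=b$, and $c\notin\De'$ by \eqref{bc}. As $w\notin W_3$, we have $\De'\neq T_2$. Proposition~\ref{basic}(vii) gives a cocircuit through $b$ in $W_3\cup\{e,g,h\}$ that avoids $T_2$. It avoids $g$, because of $C_g$, so it meets $X$ only in $b$, a contradiction.

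Thus $W_3$ is a cosegment, and $M$ has a cocircuit consisting of $\De'$ and at least one of $e$ and $g$. Orthogonality with $U$ and $C_e$, or with $X$ and $C_g$, shows that $\De'$ contains some $x\in\{c,c'\}$, and an element $y$ of $T_1\cap C_e$ or $T_2\cap C_g$. Say $y\in T_i$. By Lemma~\ref{peel}(i) applied to $V$, the set $W_3-x$ is a triad of $M\ba h$. By orthogonality, it contains a second element of $T_i$. Hence $W_3=T_i\cup x$. As $\De'$ contains $x$ and two elements of $T_i$, the set $W_3$ is $S$-separating. But it avoids $b$. This contradiction completes the proof.
\end{proof}

\begin{lemma}
\label{shape}
If $a$ is narrow, then $X$ has one of the following forms.
\begin{enumerate}[(I)]
\item $X=T\cup D'\cup a$, where $1\leq|D'|\leq 2$, and $T\cup g$ is a violator of $a$ for each $g\in D'$.
\item $X=C\cup t$, where $C$ is a $4$-element circuit through $a$, and $t\in T_1-\cl(C)$. In this case, $X$ contains no fixed triple, and $X-a$ is not $a$-separating.
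\item $X=X_1\cup a$ or $X=X_1\cup\{a,t\}$, where $X_1$ is a non-thin block of $a$, and $t\in T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{two}(ii), $X-Y-a$ is $a$-separating. If $X\cap Y=\{g\}$ with $g\notin T_1$, then $\{a,e,g\}$ is good, so $g\in\cl(X-g)$ and $X-a$ is $a$-separating. Whenever $X-a$ is $a$-separating, Lemma~\ref{four} shows that it is a violator of $a$, and we have (I) or (III).

Otherwise $X\cap Y=\{t\}\subseteq T_1$, and $t$ is in neither the closure nor the coclosure of $X-t$. Then $X$ contains no fixed triple $T$: such a triple would avoid $t$, and $T\cup t$ is not small. If $|X-t-a|=3$, we have (II). If $X-t-a$ is larger, then it does not lie in a thin block, and we have (III).
\end{proof}

\begin{lemma}
\label{noII}
If $a$ is narrow, then $X$ does not have form \textup{(II)}.
\end{lemma}

\begin{proof}
Assume that it does. We use only models that agree outside $X$. As $C$ is the only circuit in $X$ and $\la(X)=3$, there is a unique cocircuit $\Ga$ of $M$ in $X$. It contains $t$, since $C$ is not $\emptyset$-separating, and it contains $a$, since $X-a$ is not $a$-separating. Hence $T_1$ is a triad, and at most one element of $C-a$ is outside $\Ga$.

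Call $z\in C-a$ \emph{deletable} if it is a deletion in a model containing $a$ and $e$. Then $\{a,e,z\}$ is good by Lemma~\ref{goodmove}(i), for $t$ cannot lie in a series pair. By Lemma~\ref{goodmove}(ii), applied to the block $X-a$ of $\{a,e\}$, a deletable element exists.

\begin{sublemma}
\label{deletable}
Each deletable $z$ has a thin violator $T_z\cup k_z$, where $k_z\in C-a$ and $T_z\cap X=\emptyset$.
\end{sublemma}

Let $S=\{a,e,z\}$, and let $\De\cup x$ be a block of $S$, as in Lemma~\ref{after}. That lemma shows that $x\neq t$, since a block contains a move. As $X-S$ is a triad of $M_S$, we have $x\in\cl^*(\De)$ in $M_S$. If $\De$ is a fixed triple, then it is not $T_1$. Proposition~\ref{basic}(vii) gives a cocircuit through $x$ in $\De\cup\{x,e,z\}$ that avoids $T_1$, and hence avoids $e$. So $\De\cup x$ is the required violator.

Now suppose that $\De$ is not a fixed triple, and that $z$ has a block $U$ containing $e$. By Lemma~\ref{after}(ii), $U$ meets $T_1$. If $a\in U$, then $T_1\subseteq U$, so $U\cap X=\{a,t\}$ is a series pair of $M\ba e\ba z$, which is impossible. If $a\notin U$, then Lemma~\ref{two}(iii) shows that $(U\cup T_1)-e$ is a violator of $S$. So some block of $S$ contains $t$, which we have excluded. Hence every block of $z$ avoids $e$. By Lemma~\ref{two}(i) and Proposition~\ref{basic}(ii) and (vi), every block of $z$ is then a set $T\cup k$ meeting $X$ in $\{k\}$. As $T_1\cup e$ avoids $z$, Lemma~\ref{thin}(iii) shows that $k\neq a$. This proves \ref{deletable}.

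So some $h\in C-a$ is a contraction in a model containing $a$ and $e$. Let $C=\{a,h,g,q\}$. As $g$ and $q$ are parallel in $M/a/h$, both are deletable.

\begin{sublemma}
\label{contractible}
Consider a model containing $e$ in which $h$ and one of $a,g,q$ are contractions. Let $z$ be $h$ if the second contraction is $a$, and let $z$ be the second contraction otherwise. Then $z\notin\Ga$, or $C-z$ is a triad of $M\ba e$.
\end{sublemma}

Suppose that neither holds. If $\{e,z\}$ is not good, then $X-z$ contains a set $A$ with $|A|\geq 3$ and $\la_{ez}(A)\leq 1$. This set spans $z$, so it contains $C-z$, and counting nullities shows that $C-z$ is a triad of $M\ba e$. So $\{e,z\}$ is good. As $z\in\Ga$, the set $X-z$ is not $z$-separating.

Let $V$ be a block of $z$, and suppose that $e\in V$. By Lemma~\ref{two}(ii), $V\cap X=\{x\}$, where $X-x$ is a circuit. So $x=t$. A circuit through $z$ in $V\cup z$ meets $\Ga$ again in $t$, and so contains a second element of $T_1$. Thus $T_1\subseteq V$. The set $(V-X-e)\cup t$ is $e$-separating, so $V=T_1\cup e$ by \eqref{avoid}. Then $z\in\cl(T_1\cup e)\subseteq\cl(T_1\cup a)$, so $z\in Y$, a contradiction. By Lemma~\ref{two}(i), every block of $z$ is therefore a set $T\cup z'$ meeting $X$ in $\{z'\}$. In particular, $z$ is narrow. Fix one such block.

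If $z'=a$, then $z\in\{g,q\}$, and $T\cup z$ is a thin violator of the contraction $a$. By Lemma~\ref{thin}(iii), every violator of the deletion $z$ contains $a$, contrary to \ref{deletable}. So $z'\in\{g,q\}$, and Lemma~\ref{thin}(iii) gives $k_{z'}=z$. By Lemma~\ref{shape} applied to $z$, the block of $z'$ that contains $T_{z'}\cup z$ has form (I). So it avoids $e$, meets $X$ at least twice, and is not contained in $X$. This contradicts Lemma~\ref{two}(i), and proves \ref{contractible}.

At most one of $h,g,q$ leaves a triad of $M\ba e$ when removed from $C$, since $\la_e(C)\geq 2$. If $C-h$ is such a triad, then it is also a triangle of $M\ba e/h$. So we can swap $a$ with either $g$ or $q$, and \ref{contractible} puts both $g$ and $q$ outside $\Ga$. Hence $C-h$ is not a triad of $M\ba e$, and $\Ga=X-h$. This determines $h$, so $k_g=k_q=h$. Moreover, $\Ga$ is a block of $h$, by Lemma~\ref{two}.

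If no block of $g$ contains $e$, then all its blocks are thin, as in the proof of \ref{deletable}, and $\Ga$ contradicts the dual of Lemma~\ref{four}. So let $U$ be a block of $g$ containing $e$. If $\{e,g\}$ is good, then Lemma~\ref{two}(ii) and Proposition~\ref{basic}(vi) show that $X-U$ is a $4$-element cocircuit, so $U\cap X=\{h\}$. Otherwise there is a cocircuit $\{e,g,a,b\}$, and $U\cap X=\{a,b\}$. Here $b\neq t$, and $b\neq q$ because $C-h$ is not a triad of $M\ba e$. In both cases, $U\cap X\subseteq\{a,h\}$.

Let $C'$ be a circuit through $e$ in $U$. It avoids $a$, because of $\Ga$. It meets a cocircuit through $e$ in $X\cup e$, so it contains $h$. It meets a cocircuit through $g$ and $h$ in $T_g\cup\{g,h\}$, so it meets $T_g$. Hence $T_g\subseteq U$, and $U-X-e=T_g$ by \eqref{avoid}. If $T_q=T_g$, then $q\in\cl^*(T_g\cup h)$, so $q\in U$, a contradiction. Otherwise, Proposition~\ref{basic}(vii) gives a cocircuit in $T_q\cup\{q,h\}$ that meets $C'$ only in $h$. This final contradiction proves the lemma.
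\end{proof}

\begin{lemma}
\label{pure}
If a narrow contraction $a$ has a thin block, then $e$ and $X$ can be chosen so that $X$ has form \textup{(III)}. Consequently, every move has a non-thin block.
\end{lemma}

\begin{proof}
Let $D$ be the set of moves that lie in thin violators of $a$, and let $S=D\cup a$. Suppose that every block of every member of $D$ has form (I). By Lemma~\ref{two}(i), each block of a move $e\in D$ contains $S-e$. Hence $2\leq|D|\leq 3$. Take distinct $e,g\in D$, with blocks $X=T\cup(S-e)$ and $U=T'\cup(S-g)$.

The set $S$ is good, so it has a block $W$. By Lemma~\ref{after}, there are $t\in T$ and $t'\in T'$ such that $W-t$ is a triad of $M\ba e$ and $W-t'$ is a triad of $M\ba g$. Neither is a fixed triple, since $W$ contains a move. So $t\neq t'$, and $W$ is a cosegment. Choose $h\in W$ with $S\cup h$ good, and let $V$ be a block of $h$. No circuit that avoids $D$ meets $W$ in exactly two elements, so $V$ meets $S$ by Lemmas~\ref{next}(i) and~\ref{thin}. Repeated use of Lemma~\ref{next}(ii) shows that $V$ meets $D$, and then that $X\cup U\subseteq V$. So $t,t'\in V\cap W$, contrary to Lemma~\ref{next}(i).

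The first assertion now follows from Lemmas~\ref{shape} and~\ref{noII}. A move with only thin blocks is narrow and cannot give form (III), so the second assertion follows by duality.
\end{proof}

\begin{lemma}
\label{aux}
Let $S=\{a,e,g\}$ be good, where $a$ is a contraction and $e$ and $g$ are deletions. Let $X$ be a block of $e$ containing $a$ and $g$.
\begin{enumerate}[(i)]
\item If $\{a,b,e,g\}$ is a cocircuit, then $b\in\cl(X-b)$.
\item Suppose that $\{e,g\}$ is good, that $X-a$ is a $4$-element cocircuit, and that $g$ has a block $U$ with $e\in U$ and $U\cap X=\{a\}$. Then there is no contraction $h\in X-S$ for which $S\cup h$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{basic}(v), $g\in\cl(X-g)$. In (i), we have $b\in X$, and if $|X|=4$, then $X$ is a circuit. So assume that $|X|\geq 5$. Swap $a$ with $b$, and let $V$ be a non-thin block of the contraction $b$. The pair $\{e,b\}$ is good. By Lemma~\ref{two}, either $V\subseteq X$, or $X-V-b$ is a $b$-separating set with at least three elements that contains $a$ or $g$. In both cases, the dual of Proposition~\ref{basic}(iv) gives $b\in\cl(X-b)$.

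In (ii), suppose that $h$ exists. If $\{e,h\}$ were not good, then Proposition~\ref{basic}(ii) and (iii) would give a triad of $M\ba e$ containing $a$ and $g$, although $\{e,g\}$ is good. Now $X$ contains just one circuit and just one cocircuit, and the latter contains $h$. So $X-h$ is not $h$-separating. Let $V$ be a non-thin block of $h$. By Lemma~\ref{two}, $e\in V$ and $V\cap X=\{x\}$, where $X-x$ is a circuit. Here $x\neq g$, and $x\neq a$ as $X-a$ is not $\emptyset$-separating. Lemma~\ref{five} shows that $V$ is thin, a contradiction.
\end{proof}

\begin{lemma}
\label{nothin}
No narrow move has a thin violator.
\end{lemma}

\begin{proof}
Otherwise, by duality and Lemma~\ref{pure}, we have $a$, $T_1$, $e$, and $X$ as before, with $X$ of form (III). Either $X_1$ is a cocircuit, or $X_1\cup a$ is a $5$-point plane. As $X-a$ is a block of $\{a,e\}$, there is some $g\in X_1$ for which $S=\{a,e,g\}$ is good. Let $U$ be a non-thin block of $g$. Lemma~\ref{two}(i), applied to $X_1$ and $U$, and then to $U$ and $T_1\cup e$, shows that $a,e\in U$.

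\begin{sublemma}
\label{degenerate}
$\{e,g\}$ is not good.
\end{sublemma}

Suppose that it is. Then $U\cap X=\{a\}$, and $X-a-g$ is $g$-separating. Uncrossing this set with $(a,X_1)$ shows that $X=X_1\cup a$, and Proposition~\ref{basic}(vi) shows that $g$ is a deletion. A cocircuit through $g$ in $U\cup g$ meets $X$ in at most two elements, so $X_1$ is a cocircuit. Thus $X-S$ is a triad of $M_S$.

Let $W=\De\cup x$ be a block of $S$, so that $x\in\cl^*(\De)$ in $M_S$. Choose $h\in W$ with $S\cup h$ good. Then $h$ is a contraction, and $h\neq x$ by Lemma~\ref{aux}(ii). So $\De$ is not a fixed triple, and $W$ is a cosegment. By Lemma~\ref{after}(ii), $U$ contains an element $y$ of $W\cap T_1$. Hence $T_1\subseteq U$, and $U=T_1\cup\{a,e\}$ by \eqref{avoid}. As in the proof of Lemma~\ref{pure}, a block of $h$ meets $S$, and so contains $X\cup U$. It therefore contains $x$ and $y$, contrary to Lemma~\ref{next}(i). This proves \ref{degenerate}.

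So $g$ is a deletion, there is a cocircuit $K=\{a,b,e,g\}$, and $U\cap X=\{a,b\}$. By Lemma~\ref{aux}(i), $b\in\cl(U-b)$. Hence $X_1$ is not a cocircuit, and $P=X_1\cup a=\{a,g,b,p,q\}$ is a $5$-point plane. Either $X=P$, or $X=P\cup t$ with $t\in T_1-\cl(P)$.

\begin{sublemma}
\label{bgoes}
Every block of $S$ contains $b$, and we may choose the model so that $b$ is a deletion and $K$ is good.
\end{sublemma}

A block $W_2$ of $S$ is either $X-S$, or a set $\De\cup x$ as in Lemma~\ref{after}. In the second case, $x\neq t$, so $x$ lies in the triangle $\{b,p,q\}$ of $M_S$. Hence $x\in\cl(\De\cup a)$, and Lemma~\ref{after}(i) applies. Orthogonality with $K$ gives $x=b$, and $b$ is the only move in $W_2$. Now suppose that $W_2=X-S=\{b,p,q,t\}$. If $h\in W_2$ and $S\cup h$ is good, then $h$ is a deletion. Suppose that $h\in\{p,q\}$, and let $V$ be a block of $h$. Then $V\cup h$ contains a cocircuit through $h$, and $V$ does not span $h$. So $|V\cap P|=2$. By Lemma~\ref{two}, $e\in V$, and the independent set $V\cap X$ is $2$-separating in $M\ba e\ba h$. Thus $P$ contains a triad of $M\ba e$ through $h$, as well as the triad $\{a,g,b\}$. This gives $\la_e(P)\leq 1$, a contradiction. So \ref{bgoes} holds.

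Let $W_3$ be a block of $K$. First suppose that $X=P$. Then $W_2=\De\cup b$, where $\De$ is rigid. By Lemma~\ref{peel}(i), $W_3$ consists of an element of $\De$ and a triangle or triad $\De'$ of $M_S$ avoiding $b$. As $W_3$ contains a move, $\De'$ is not a fixed triple, so it is a triad. It cannot meet the triangle $\{b,p,q\}$ just once, so $W_3$ avoids $X$. By Lemma~\ref{peel}(i), $W_3$ is $e$-separating, contrary to \eqref{avoid}.

So $X=P\cup t$, and $\{p,q,t\}$ is a triad of $M\ba K$. By Lemma~\ref{after}, we may assume that $W_3=\De'\cup p$, with $p\in\cl^*(\De')$ in $M\ba K$. Whether or not $\De'$ is a fixed triple, $M$ has a cocircuit $\Ga$ through $p$ in $W_3\cup\{b,e,g\}$ that avoids $T_1$. It avoids $e$, and it contains $g$ and $b$ because it meets $P$. A block of $b$ meets $P$ at least twice, so it contains $e$ or lies in $X$. Hence it is a face. Now $\Ga$ meets a circuit through $g$ in this face, and a circuit through $b$ in $U$. So $W_3$ meets both of these faces, as well as $X$. This contradicts Lemma~\ref{tetra}(ii).
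\end{proof}

From here on, we use only blocks of sets of at most three moves.

\begin{lemma}
\label{chain}
Up to duality, there is a good set $S=\{a,e,g\}$, where $a$ is a contraction and $e$ and $g$ are deletions, with the following properties. The move $a$ has a non-thin block $Y$ that is a $4$-element cocircuit through $e$, and $U=Y\cup a$ is a block of $g$. The move $e$ has a non-thin block $X$ with $g\in X$ and $X\cap U=\{a\}$. Finally, $\{a,e\}$ has a block $W$ such that either
\begin{enumerate}[(i)]
\item $X$ is a $4$-element circuit, and $W=\{g,u,v,y\}$, where $W\cap X=\{g\}$, $W\cap U=\{y\}$, and $\{a,g,u,v\}$ is a circuit and $\{e,y,u,v\}$ is a cocircuit; or
\item $W=X-a$ is a $4$-element cocircuit.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a narrow move $f$, a block $Y$ of $f$, a move $e\in Y$ with $\{e,f\}$ good, and a main block $X$ of $e$. Among all such choices, minimize $|X|$. By Lemma~\ref{nothin}, every violator of $f$ is a non-thin block with four elements. By Lemma~\ref{two}, $f\in X$, $|X\cap Y|\leq 1$, and $X-Y-f$ is $f$-separating.

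\begin{sublemma}
\label{case4}
The lemma holds if $|X|=4$.
\end{sublemma}

In this case $e$ is narrow too, so $e$ and $f$ have symmetric roles. Let $W$ be a block of $\{e,f\}$. Choose $g\in W$ with $S=\{e,f,g\}$ good, and let $U$ be a main block of $g$. Neither $e$ nor $f$ has a thin violator. So Lemma~\ref{peel} shows that either $W=T\cup g$ with $g\in X\cap Y$, or $W=\{x,y,u,v\}$, where $W-x$ is $e$-separating, $W-y$ is $f$-separating, and neither is a fixed triple.

In the first case, $e$ and $f$ have the same type, or else $W$ is a violator of one of them, and $g$ has the other type. So every pair in $S$ is good. By Lemma~\ref{two}, $e,f\in U$, and $U-\{e,f\}$ is both $e$-separating and $f$-separating. As $U$ is not thin, Lemma~\ref{thin} gives $|U|=4$. We may replace $f$ and $Y$ by $g$ and $U$, and the first case cannot occur for the new pair, whose types differ. So we may assume that $W=\{x,y,u,v\}$, with $W\cap X=\{x\}$ and $W\cap Y=\{y\}$.

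By Lemma~\ref{next}(i), $U$ meets $\{e,f\}$. If $g\notin X\cup Y$, then Lemma~\ref{next}(ii) gives $x,y\in U$, contrary to Lemma~\ref{next}(i). So by symmetry $g=x$. By duality, $f$ is a contraction, which we rename $a$. Then $\{a,g,u,v\}$ is a circuit, and $g$ is a deletion.

Suppose that $a\notin U$, so that $e\in U$. If $|U\cap W|\geq 2$, then uncrossing shows that $U\cup W$ is $a$-separating, which is impossible. A cocircuit through $g$ in $U\cup g$ meets $\{u,v\}$, so we may assume that $U\cap W=\{u\}$. If $|U\cap Y|\geq 2$, then $U\cup Y$ is $\{a,g\}$-separating, and uncrossing it with $W$ shows that $U\cup Y\cup W$ is $a$-separating. So $U\cap Y=\{e\}$. By Lemma~\ref{two}(iii) and Proposition~\ref{basic}(iv), $(Y-e)\cup a$ is a circuit, and $(U-e)\cup g$ contains a cocircuit through $g$, and hence through $u$. Each of these meets $\{e,y,u,v\}$ just once. But that set is a cocircuit or a circuit, a contradiction.

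So $a\in U$, and Lemma~\ref{next} gives $Y\subseteq U$ and $U\cap W=\{y\}$. Uncrossing $(a,W-y)$ with $(g,U)$ shows that $U-a$ is $a$-separating, so $U=Y\cup a$. If $X\cap Y=\emptyset$, then $e$ is a deletion by Proposition~\ref{basic}(vi). Otherwise $|X\cap U|=2$, and $e$ is a deletion by Lemma~\ref{two}(ii) and Proposition~\ref{basic}(iii). So $\{e,y,u,v\}$ is a cocircuit. It meets $U$ in two elements, so $U$ is not a $5$-point plane, and $Y$ is a cocircuit. As $g\in\cl(X-g)$, the set $X$ is a circuit, so $X\cap Y=\emptyset$. Thus (i) holds, and \ref{case4} is proved.

Now assume that $|X|\geq 5$. Choose $g\in X-f$ with $S=\{e,f,g\}$ good, and let $U$ be a main block of $g$.

\begin{sublemma}
\label{notinside}
$U\nsubseteq X$.
\end{sublemma}

Suppose that $U\subseteq X$. If $f\in U$, then $g\in Y$ by Lemma~\ref{two}(i). If $\{f,g\}$ is not good, then by duality $f$ and $g$ are deletions and there is a cocircuit $\{f,g,e,w\}$. As $U$ contains a circuit through $f$ and is coclosed, it contains $e$, which is false. So $\{f,g\}$ is good, and $U$ contradicts the minimality of $|X|$. Hence $f\notin U$. Then $|X|=6$ and $U=X-f-g$, while $X_1=X-Y-f$ is a block of $f$. If $g\in Y$, then $U=X_1$ is a violator of both $f$ and $g$, and so is $\emptyset$-separating. If $g\in X_1$, then $U\subseteq X_1$ by Lemma~\ref{two}(i). Both are impossible, so \ref{notinside} holds.

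By Lemma~\ref{third}, $e\in U$, and either $g\in Y$ or $Y\cup f\subseteq U$. If $g\in Y$, then $f\in U$ by Lemma~\ref{two}(i).

\begin{sublemma}
\label{eggood}
$\{e,g\}$ is good.
\end{sublemma}

Otherwise, by duality, there is a cocircuit $\{a,b,e,g\}$, where $a=f$ is a contraction, and $X\cap U=\{a,b\}$. By Lemma~\ref{aux}(i), $b$ lies in a circuit in each of $X$ and $U$. Also $g\in\cl(X-g)$, and $X\cap Y\subseteq\{g,b\}$. So $X-a$ is $a$-separating, and is a block of $a$. It is not a cocircuit, as it meets $U$ only in $b$. Hence $X$ is a $5$-point plane. Lemma~\ref{two}(ii) shows that $U-a-b$ is $a$-separating, so $U-a$ is too. The minimality of $|X|$ gives $|U|\neq 4$, and it follows in the same way that $U$ is a $5$-point plane.

Thus $X-S$ and $U-S$ are triangles of $M_S$. Apply Lemma~\ref{peel}(ii) to a block $W$ of $S$. If $W=\{x,y,u,v\}$, then the $e$-separating set $W-x$ is not a triad, as it meets $U-S$ only in $y$. So in both outcomes, $W$ contains a violator $T\cup x$ of $S$ with $x\in X\cup U$. By orthogonality, $x\in\cl(T\cup a)$. So $a$ has a thin violator, a contradiction. This proves \ref{eggood}.

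Suppose that $g\in Y$. By Lemma~\ref{third}(ii), $X=T\cup\{f,g\}$. As $X$ is not thin, $f$ and $g$ differ in type, so $\{f,g\}$ is good. The minimality of $|X|$ gives $|U|\geq 5$, so $U=T'\cup\{e,f\}$, and $e$ and $f$ differ in type. By duality, $f$ is a contraction and $e$ and $g$ are deletions. Then $g\in\cl(T\cup f)$, so $f$ has a thin violator, a contradiction.

Hence $Y\cup f\subseteq U$. By \ref{eggood}, $X\cap U=\{f\}$. So $X\cap Y=\emptyset$, and $X-f$ is a block of $f$. By Lemma~\ref{two}(ii), $U-f$ is $f$-separating, so $U=Y\cup f$, and $X-f-g$ is $g$-separating. By Proposition~\ref{basic}(vi) and duality, $a=f$ is a contraction and $e$ and $g$ are deletions. A cocircuit through $e$ in $X\cup e$ meets $U$ in at most two elements, so $U$ is not a $5$-point plane. Similarly, neither is $X$. Thus $Y$ and $X-a$ are cocircuits, and (ii) holds.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Take $S$, $X$, $Y$, $U$, and $W$ as in Lemma~\ref{chain}. As $X\cap U=\{a\}$, the pair $\{e,g\}$ is good. Both $W-S$ and $U-S$ are triads of $M_S$. Let $W_2$ be a block of $S$. By Lemma~\ref{peel}(ii) and orthogonality, $W_2$ is either a fixed triple together with one or two elements of $W\cup U$ that lie in no circuit of $W_2$, or a cosegment containing one element of $W$ and another of $U$. Choose $h\in W_2$ with $S\cup h$ good. Then $h$ is a contraction.

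By Lemma~\ref{aux}(ii), $h\notin U$, and in case (ii) of Lemma~\ref{chain}, $h\notin X$. If $h\in X$ in case (i), then $h\notin W\cup U$, so $W_2$ is a cosegment. Then $W_2-W$ is a triad of $M\ba e/a$ that meets the triangle $X-a$ only in $h$, by Lemma~\ref{peel}(i). So $h\notin X\cup U$ in both cases.

Let $V$ be a non-thin block of $h$. A block of $h$ inside $W_2$ would be thin, so $V$ meets $S$ by Lemma~\ref{next}(i). Repeated use of Lemma~\ref{next}(ii) gives $X\cup U\subseteq V$. In particular, $|V\cap W|\geq 2$. Now uncross $(\{a,e\},W)$ with $(h,V)$.

If $h\in W$, then we are in case (i), and $V\cap W=\{g,y\}$ is $2$-separating in $M\ba e/a/h$. So $\{g,y,h\}$ is a triangle of $M\ba e/a$. Then $W$ has rank two and contains a triad in this $3$-connected matroid, which is impossible. If $h\notin W$, then $W\subseteq V$. As $h\notin W\cup U$, the set $W_2$ is a cosegment with two elements in $W\cup U$. Hence $|V\cap W_2|\geq 2$, contrary to Lemma~\ref{next}(i). This completes the proof of Theorem~\ref{main}.

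\begin{thebibliography}{99}

\bibitem{CMO12}
C.~Chun, D.~Mayhew, and J.~Oxley,
Towards a splitter theorem for internally $4$-connected binary matroids,
\emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 688--700.

\bibitem{CMO14}
C.~Chun, D.~Mayhew, and J.~Oxley,
Towards a splitter theorem for internally $4$-connected binary matroids II,
arXiv:1206.4731.

\bibitem{CMO16}
C.~Chun, D.~Mayhew, and J.~Oxley,
Towards a splitter theorem for internally $4$-connected binary matroids IX: the theorem,
\emph{J. Combin. Theory Ser. B} \textbf{121} (2016), 2--67.

\bibitem{GW01}
J.~Geelen and G.~Whittle,
Matroid $4$-connectivity: a deletion-contraction theorem,
\emph{J. Combin. Theory Ser. B} \textbf{83} (2001), 15--37.

\bibitem{GZ06}
J.~Geelen and X.~Zhou,
A splitter theorem for internally $4$-connected binary matroids,
\emph{SIAM J. Discrete Math.} \textbf{20} (2006), 578--587.

\bibitem{GZ08}
J.~Geelen and X.~Zhou,
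Generating weakly $4$-connected matroids,
\emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 538--557.

\bibitem{Hal05}
R.~Hall,
A chain theorem for $4$-connected matroids,
\emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 45--66.

\bibitem{JT02}
T.~Johnson and R.~Thomas,
Generating internally four-connected graphs,
\emph{J. Combin. Theory Ser. B} \textbf{85} (2002), 21--58.

\bibitem{Oxl11}
J.~Oxley,
\emph{Matroid Theory}, second edition,
Oxford University Press, 2011.

\bibitem{OSW08}
J.~Oxley, C.~Semple, and G.~Whittle,
A chain theorem for matroids,
\emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 447--483.

\bibitem{OW00}
J.~Oxley and H.~Wu,
On the structure of $3$-connected matroids and graphs,
\emph{European J. Combin.} \textbf{21} (2000), 667--688.

\bibitem{Sey80}
P.~D.~Seymour,
Decomposition of regular matroids,
\emph{J. Combin. Theory Ser. B} \textbf{28} (1980), 305--359.

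\bibitem{Zho12}
X.~Zhou,
Generating an internally $4$-connected binary matroid from another,
\emph{Discrete Math.} \textbf{312} (2012), 2375--2387.

\end{thebibliography}

\end{document}
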